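\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bT}{\mathbf T}
\newcommand{\bN}{\mathbf N}
\newcommand{\bK}{\mathbf K}
\newcommand{\bI}{\mathbf I}
\newcommand{\bS}{\mathbf S}
\newcommand{\bW}{\mathbf W}
\newcommand{\WG}{\mathrm W_{\bG}}
\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rb}{\mathrm b}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\Av}{Av}

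\begin{document}
\title[Symplectic Whittaker--Shintani functions]{A closed formula for the symplectic Whittaker--Shintani functions over any non-archimedean local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, on every double coset, the Whittaker--Shintani function of $\Sp_{2n}$ and the Jacobi group of degree $m$. The ranks $n,m$ are arbitrary, and so is the non-archimedean local field, which may be dyadic or of characteristic $2$. We deduce the spherical Plancherel formula of the model and, for $n=m$ and $n=m+1$, the unramified Fourier--Jacobi period over every such field.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
At almost every place, a Fourier--Jacobi period of automorphic forms is governed by one special function, the Whittaker--Shintani function. It is attached to an unramified representation of $\Sp_{2n}$ and one of the Jacobi group of degree $m$. It enters the unramified computation for the zeta integrals of \cite{GJRS}, and the normalization of the refined Gan--Gross--Prasad conjecture \cite{Xue}.

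Murase and Sugano \cite{MS} proved its uniqueness for $n=m+1$. Shen \cite{Shen} treated all $n>m$ over a $p$-adic field with $p$ odd. He described the support and found a formula for a certain \emph{average} of the function. He expressed the values themselves as combinations of these averages with undetermined coefficients, which is explicit on the torus of $\Sp_{2n}$. For odd $p$, Xue \cite{Xue} then computed the unramified local period. Boisseau \cite{Boi} obtained for unitary and general linear groups, also with $p$ odd, the analogue of the averaged formula, the freeness of the spherical Hecke module and the local period. For general linear groups he also evaluated the function against a non-spherical vector of the Weil representation. On the geometric side, Braverman, Finkelberg and Travkin \cite{BFT} classified the relevant orbits for $n=m$ over $\CC((t))$, and described the stalks of their intersection complexes by Kostka polynomials.

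We improve Shen's theorems in three respects. We give the value on each double coset in closed form. We allow all $n,m\ge 0$, which covers the Fourier--Jacobi models of metaplectic groups as well. Finally, we put no condition on the field. In particular the formula holds at the prime $2$, which cannot be avoided for Siegel modular forms of level one and Jacobi forms of index one.

Several ideas are taken from earlier work. The expansion in Iwahori-fixed eigenvectors is that of Casselman and Shalika \cite{Cas,CS}. The kernel on the open orbit, the proof of uniqueness by triangularity and the evaluation of the normalizing sum follow \cite{MS,KMS,Shen}. The reduction to rank one on a homogeneous space, and the passage to a Plancherel formula, are modelled on \cite{Sak,Mac1}. Two points are particular to this paper. First, we average over an open compact subgroup that depends on the double coset, and this isolates a single value. Second, we use neither the Weil representation nor intertwining operators. Where the usual arguments use the commutator of the Heisenberg group, which carries a factor $2$, we use a symplectic transvection.

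\subsection{}
Let $F$ be a non-archimedean local field with residue field of order $q$, and put $\zeta(s)=(1-q^{-s})^{-1}$. Let $G=\Sp_{2n}$, let $J$ be the Jacobi group of degree $m$, and put $r=\min(n,m)$. One of the two groups contains the other. We call the larger one $G_1$ and the smaller one $G_2$, and we write $K_1,K_2$ for their integral points. A Whittaker--Shintani function is a Hecke eigenfunction on $K_2\backslash G_1/K_1$ that transforms by a character of a unipotent group $U$ (Definition \ref{def:WS}).

Let $\Lambda=\mathbb Z^n\times\mathbb Z^m$, with basis $\epsilon_1,\dots,\epsilon_n,\delta_1,\dots,\delta_m$. We number the coordinates in the order opposite to that of \cite{Shen}, so that the dominant cone is
\[
\Lambda^+=\{\lambda=(f;d)\mid 0\le f_1\le\dots\le f_n,\ \ 0\le d_1\le\dots\le d_m\}.
\]
Put $\varrho=(1,2,\dots,n;\frac32,\frac52,\dots,m+\frac12)$ and
\begin{align*}
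R^+&=\{\epsilon_i\}\cup\{\epsilon_i\pm\epsilon_k\}_{i>k}\cup\{2\delta_j\}\cup\{\delta_j\pm\delta_k\}_{j>k},\\
\Theta^+&=\{\delta_j\}\cup\{\epsilon_i+\delta_j\}\cup\{\epsilon_i-\delta_j\}_{i>j}\cup\{\delta_j-\epsilon_i\}_{j\ge i}.
\end{align*}
Thus $R^+$ is the set of positive roots of $\mathrm{SO}_{2n+1}(\CC)\times\Sp_{2m}(\CC)$, whose Weyl group we denote by $\WG$, and $\pm\Theta^+$ is the set of weights of $\CC^{2n+1}\otimes\CC^{2m}$. Let $\theta_j=\delta_j-\epsilon_j$ for $j\le r$. For a Satake parameter $z\in(\CC^\times)^{n+m}$ and $\lambda=(f;d)\in\Lambda^+$, let
\begin{gather*}
\Delta(z)=\prod_{\alpha\in R^+}(1-z^{-\alpha}),\qquad
\rb(z)=\prod_{\theta\in\Theta^+}(1-q^{-1/2}z^{-\theta}),\\
\rb_\lambda(z)=\rb(z)\prod_{j\le r,\ d_j=0}\frac{1-q^{-1}}{1-q^{-1/2}z^{-\theta_j}} .
\end{gather*}
The elements $g_\lambda\in G_1$ below are defined in \eqref{eq:glambda}. For $n>m$ they are Shen's representatives.

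\begin{thm}\label{thm:main}
Let $F$, $n$, $m$ and $z$ be arbitrary. The Whittaker--Shintani functions attached to $z$ form a line, spanned by a function $W_z$ with $W_z(1)=1$. The double cosets $UK_2g_\lambda K_1$, $\lambda\in\Lambda^+$, are disjoint, $W_z$ vanishes outside their union, and
\begin{equation}\label{eq:main}
W_z(g_\lambda)=\prod_{i=1}^r\zeta(2i)\cdot q^{-\varrho\cdot\lambda}\sum_{w\in\WG}\frac{\rb_\lambda(wz)}{\Delta(wz)}\,(wz)^\lambda .
\end{equation}
The right side is a Laurent polynomial in $z$, and is to be read as such where $\Delta(z)=0$.
\end{thm}

Let $L(s,z)$ and $L(s,z,\mathrm{Ad})$ be the local $L$-factors of $z$ for the representation $\CC^{2n+1}\otimes\CC^{2m}$ and for the adjoint representation. Let $dz$ be the Haar probability measure on the torus of unitary $z$, and let $\Omega_z$ be the normalized spherical matrix coefficient on $G\times J$.

\begin{thm}\label{thm:app}
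Let $F$ be arbitrary.
\begin{enumerate}
\item For all $n,m$, the spherical Plancherel measure of the model is
\[
d\mu(z)=\frac{L(\frac12,z)}{\prod_{i=1}^r\zeta(2i)}\,\frac{|\Delta(z)|^2}{|\WG|}\,dz .
\]
The functions $z\mapsto W_z(g_\lambda)$ form a $\mu$-orthogonal basis of the $\WG$-invariant Laurent polynomials.
\item Suppose that $m\ge1$, that $n=m$ or $n=m+1$, and that $z$ is unitary. If $\vol(K_2)=1$, then
\[
\int_{G_2}\Omega_z(g,g)\,dg=\prod_{i=1}^n\zeta(2i)\cdot\frac{L(\frac12,z)}{L(1,z,\mathrm{Ad})},
\]
and the integral converges absolutely.
\end{enumerate}
\end{thm}

For $p$-adic fields with $p$ odd, part (2) is Xue's theorem \cite{Xue}. He also treats the remaining ranks by a regularized integral, which we do not consider. For $(n,m)=(2,1)$ the field $\mathbb Q_2$ already enters the explicit global identities of \cite{Xue2,PPSS}, and we claim no novelty for (2) in that case.

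Section \ref{s:not} fixes the notation, and Section \ref{s:int} constructs an equivariant functional for $z$ in an open set. The support is found in Section \ref{s:cos}, and uniqueness and existence are proved in Section \ref{s:uni}. Sections \ref{s:iw} and \ref{s:rat} express all values through one rational function of $z$. Its functional equations and its normalization occupy Sections \ref{s:gam} and \ref{s:nor}. Theorem \ref{thm:main} is proved in Section \ref{s:for}, and Theorem \ref{thm:app} in Section \ref{s:app}.

\section{Notation}\label{s:not}

Let $\OO$ be the ring of integers of $F$, $\varpi$ a uniformizer and $\val$ the valuation. Fix a character $\psi$ of $F$ that is trivial on $\OO$ but not on $\varpi^{-1}\OO$. Our algebraic groups are smooth over $\OO$. For such a group $A$, the same letter denotes $A(F)$, while $A^0=A(\OO)$ and $A^1$ is the kernel of reduction on $A^0$. Haar measures give $A^0$ volume $1$. The mean over a compact group $Q$ is written $\Av_Q$. If $Q=Q'Q''$ with closed subgroups $Q',Q''$, it is the iterated mean over $Q'$ and $Q''$. We have
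\begin{equation}\label{eq:gauss}
\Av_{u\in\OO^\times}\psi(ux)=1,\ \ -\tfrac1{q-1},\ \ 0\qquad\text{for }\val x\ge0,\ \ \val x=-1,\ \ \val x\le-2 .
\end{equation}
The Bruhat, Iwasawa, Cartan and Iwahori decompositions of symplectic groups are used freely.

\medskip\noindent\textbf{(A) Groups.}
Let $V_k$ have the symplectic basis $e_{\pm1},\dots,e_{\pm k}$, with $\langle e_i,e_{-i}\rangle=1$ for $i>0$. The Borel subgroup of $\Sp(V_k)$ is upper triangular in the ordered basis $e_k,\dots,e_1,e_{-1},\dots,e_{-k}$. Put $G=\Sp(V_n)$ and $M=\Sp(V_m)$, with diagonal tori $T_G,T_M$, upper unipotent groups $N_G,N_M$ and lower ones $\bar N_G,\bar N_M$. The Jacobi group $J$ is the stabilizer of $e=e_{m+1}$ in $\Sp(V_{m+1})$. For $v\in V_m$ and $c\in F$ put
\[
h(v)x=x+\langle e,x\rangle v+\langle v,x\rangle e,\qquad Z(c)x=x+c\langle e,x\rangle e .
\]
Then $Z=Z(F)$ is central in $J=M\ltimes h(V_m)Z$, and
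\begin{equation}\label{eq:heis}
h(v)h(v')=h(v+v')Z(\langle v,v'\rangle),\qquad gh(v)g^{-1}=h(gv)\quad(g\in M).
\end{equation}
Let $X=h(\sum_{j=1}^m Fe_{-j})$, $Y=h(\sum_{j=1}^m Fe_j)$, $T_J=T_M$, $N_J=N_MY$ and $\bar N_J=\bar N_MX$.

\emph{Case I: $n>m$.} Here $(G_1,G_2)=(G,J)$. Let $U_0$ be the unipotent radical of the standard parabolic subgroup of $G$ with Levi factor $\mathrm{GL}_1^{n-m-1}\times\Sp(V_{m+1})$. Put $U=U_0Z$ and
\[
\psi_U(uZ(c))=\psi\Big(-c+\sum_{m<i<n}\langle ue_i,e_{-i-1}\rangle\Big).
\]

\emph{Case II: $n\le m$.} Here $(G_1,G_2)=(J,G)$. Let $U_0$ be the unipotent radical of the standard parabolic subgroup of $M$ with Levi factor $\mathrm{GL}_1^{m-n}\times G$. Put $U=U_0\,h(\sum_{j>n}Fe_j)Z$ and
\[
\psi_U(uh(y)Z(c))=\psi\Big(c+\langle y,e_{-n-1}\rangle+\sum_{n<i<m}\langle ue_i,e_{-i-1}\rangle\Big).
\]

In both cases $G_2$ normalizes $U$ and fixes $\psi_U$. Write $T_i,N_i,\bar N_i$ for the subgroups of $G_i$ defined above, and put $B_i=T_iN_i$ and $K_i=G_i^0$. Bold letters denote products: $\bG=G_1\times G_2$, $\bK=K_1\times K_2$, and likewise $\bT,\bN,\bar\bN,\bB$. Inside $\bG$, the groups $X$ and $Z$ are always taken in the factor $J$; note that $Z\not\subset\bB$. The group $\bN$ is a product of root subgroups, indexed by the positive roots of type $C_n\times BC_m$. Their half sum is $\varrho$.

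\medskip\noindent\textbf{(B) Elements.}
We view $\Lambda$ as the cocharacter lattice of $\bT$, with $\epsilon_i$ belonging to $G$ and $\delta_j$ to $J$. Thus $\varpi^fe_i=\varpi^{f_i}e_i$ for $i>0$. Elements of $\WG$ are represented in $\bK$. For $i\ge1$ the simple root elements are
\begin{align*}
n_i(c)&:\ e_i\mapsto e_i+ce_{i+1},\quad e_{-i-1}\mapsto e_{-i-1}-ce_{-i},\\
\bar n_i(c)&:\ e_{i+1}\mapsto e_{i+1}+ce_i,\quad e_{-i}\mapsto e_{-i}-ce_{-i-1},
\end{align*}
together with $n_0(c):e_{-1}\mapsto e_{-1}+ce_1$ and $\bar n_0(c):e_1\mapsto e_1+ce_{-1}$. The other basis vectors are fixed. Let $w_0$ represent the longest Weyl element of $G$ in Case I and of $M$ in Case II. For $x\in F^r$ let $a(x)=h(\sum x_je_{-j})$ in Case I and $a(x)=h(\sum x_je_j)$ in Case II. Put $a=a(1,\dots,1)$, $\eta=aw_0$, and
\begin{equation}\label{eq:glambda}
g_{(f;d)}=\varpi^d\,a\,\varpi^f\quad\text{(Case I)},\qquad g_{(f;d)}=\varpi^f\,a\,\varpi^d\quad\text{(Case II)}.
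\end{equation}

Suppose that $u,v\in V_m$ satisfy $\langle u,v\rangle=\varpi^{-1}$. For $c\in\OO$ consider the transvection $\tau:x\mapsto x+c\varpi\langle u,x\rangle u$. By \eqref{eq:heis},
\begin{equation}\label{eq:trans}
\tau h(v)\tau^{-1}=h(v+cu)=Z(-c/\varpi)\,h(cu)h(v)=Z(c/\varpi)\,h(v)h(cu).
\end{equation}

\medskip\noindent\textbf{(C) Representations.}
Define unramified characters of $\bB$ by $\chi_z(\varpi^{-\lambda})=z^\lambda$ and $\delta_\bB^{1/2}(\varpi^{-\lambda})=q^{\varrho\cdot\lambda}$. Let $\pi_z$ be the representation of $\bG$ by right translation on the smooth functions $\Phi$, compactly supported modulo $\bB Z$, such that
\[
\Phi(bZ(c)g)=(\chi_z\delta_\bB^{1/2})(b)\,\psi(c)\,\Phi(g).
\]
Let $\bI\subset\bK$ be the inverse image of the standard Iwahori subgroup of $G\times M$.

\begin{rem}\label{rem:supp}
An $\bI$-fixed vector $\Phi\in\pi_z$ is supported on $\bB Z\bK$. Indeed, $\bG=\bigcup_w\bB ZXw\bI$. If $h(v)\in X\setminus X^0$, we can apply \eqref{eq:trans} with $u\in\OO e_j$ for some $j>0$. Then $\tau\in N_M^1$ and $h(cu)\in Y$, so $\Phi(h(v)w)=\psi(-c/\varpi)\Phi(h(v)w)$ for all $c\in\OO$. Hence $\Phi(h(v)w)=0$.

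It follows that $\pi_z^\bI$ has a basis $\{\Phi_w\}_{w\in\WG}$, where $\Phi_w$ is supported on $\bB Zw\bI$ and $\Phi_w(w)=1$. The space $\pi_z^\bK$ is spanned by $v_z=\sum_w\Phi_w$.
\end{rem}

\noindent\textbf{(D) Functions and operators.}
The Hecke algebra $\HH$ acts on the right $\bK$-invariant functions $\phi$ on $\bG$ that transform under $Z$ by $\psi$. It consists of the operators
\[
\TT\phi(g)=\int_{\bG/Z}\varphi(x)\phi(gx)\,dx,
\]
where $\varphi$ is bi-$\bK$-invariant, transforms under $Z$ by $\psi^{-1}$, and has compact support modulo $Z$. It contains the operators $\TT_\lambda\phi(g)=\int_\bK\phi(gk\varpi^{-\lambda})\,dk$. By Remark \ref{rem:supp} we have $\TT v_z=\widehat\TT(z)v_z$. The scalar $\widehat\TT(z)$ is a finite linear combination of values of $v_z$, hence a Laurent polynomial in $z$.

Let $\mathcal W$ be the space of functions $W$ on $G_1$ with
\[
W(uk_2gk_1)=\psi_U(u)W(g)\qquad(u\in U,\ k_i\in K_i).
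\]
Define $p:\bG\to G_1$, a subgroup $\bS\subset\bG$ and a character $\Psi$ of $\bS$ by
\begin{gather*}
p(g_1,g_2)=g_2^{-1}\eta g_1,\qquad \bS=\{(\eta^{-1}gu\eta,\,g)\mid g\in G_2,\ u\in U\},\\
\Psi(\eta^{-1}gu\eta,\,g)=\psi_U(u).
\end{gather*}
Then $Z\subset\bS$, $\Psi(Z(c))=\psi(c)$, and $\Psi$ is trivial on $\bS^0$. The map $W\mapsto\bW=W\circ p$ identifies $\mathcal W$ with the space of functions on $\bG$ such that $\bW(\sigma gk)=\Psi(\sigma)\bW(g)$ for $\sigma\in\bS$ and $k\in\bK$. Since $p(\varpi^{-\lambda})=g_\lambda w_0$, the double coset $UK_2g_\lambda K_1$ corresponds to $\bS\varpi^{-\lambda}\bK$. We have $\bW(\varpi^{-\lambda})=W(g_\lambda)$ and $\bW(1)=W(1)$.

\begin{define}\label{def:WS}
A function $W\in\mathcal W$ is a \emph{Whittaker--Shintani function} attached to $z$ if $\TT\bW=\widehat\TT(z)\bW$ for all $\TT\in\HH$.
\end{define}

In Case I this is the definition of \cite{Shen}. His parameters $(\chi,\xi)$ correspond to $z=(q^{\chi_n},\dots,q^{\chi_1};q^{\xi_m},\dots,q^{\xi_1})$.

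\section{Integral expression for the functional}\label{s:int}

Define a kernel on $\bG$ by $\KK_z(\sigma b)=\Psi(\sigma)(\chi_z\delta_\bB^{-1/2})(b)$ for $\sigma\in\bS$ and $b\in\bB$, and by $\KK_z=0$ outside $\bS\bB$. Lemma \ref{lem:open} below shows that this is well defined. The goal of the section is the following.

\begin{pro}\label{pro:int}
There is a non-empty open set $\mathcal Z_c\subset(\CC^\times)^{n+m}$ such that, for $z\in\mathcal Z_c$, the kernel $\KK_z$ is continuous and $I(z)=\int_\bK\KK_z$ is not zero. For such $z$ there is a linear form $\ell_z$ on $\pi_z$ with $\ell_z\circ\pi_z(\sigma)=\Psi(\sigma)\ell_z$ for $\sigma\in\bS$, and with
\begin{equation}\label{eq:ell}
\ell_z(\pi_z(g)\Phi)=\int_\bK\Phi(k^{-1})\,\KK_z(gk)\,dk\qquad(\Phi\in\pi_z^\bI).
\end{equation}
\end{pro}

\begin{lem}\label{lem:open}
There is $D\in\OO[\bG]$ such that multiplication is an isomorphism of $\OO$-schemes from $\bS\times\bB$ onto the locus where $D$ is invertible. Moreover $D(\sigma b)=\omega(b)$, for a character $\omega$ of $\bT$ whose coordinates are all positive.
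\end{lem}

\begin{proof}
Let $D_0\in\OO[G_1]$ be the product of the lower left minors of sizes $1,\dots,n$ in Case I. In Case II take those of sizes $1,\dots,m$ of the image in $M$. The map $(y,b)\mapsto yw_0b$ is an isomorphism from $N_1Z\times B_1$ onto the locus where $D_0$ is invertible. In Case I this is the big Bruhat cell. In Case II it follows from the big cell of $M$ and $w_0^{-1}Yw_0=X$. If $t_i$ is the diagonal entry of $b$ at $e_i$, then $D_0(yw_0b)=\pm\prod_it_i^{\,i}$.

Each root subgroup of $N_1Z$ lies in exactly one of $U$, $N_2$ and $a(F^r)$. So the cell has coordinates $u\,n'\,a(x)\,w_0\,b$ with $u\in U$, $n'\in N_2$ and $b\in B_1$. For $t\in T_2$ we have
\begin{equation}\label{eq:torus}
t^{-1}\eta=a(x)w_0t,\qquad x_j=t_j\ \text{(Case I)},\qquad x_j=t_j^{-1}\ \text{(Case II)}.
\end{equation}
Therefore $(u,b_1,b_2)\mapsto b_2^{-1}u\eta b_1$ is an isomorphism onto the part of the cell where $x_1\cdots x_r$ is invertible. For large $k\ge2$ the function $D_0^{k-1}x_1\cdots x_r$ is regular on $G_1$. Put $D=\pm(D_0^kx_1\cdots x_r)\circ p$, with $D(1)=1$.

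For $\sigma=(\eta^{-1}gu\eta,g)$ and $b=(b_1,b_2)$, we have $p(\sigma b)=b_2^{-1}u\eta b_1$, and the second component of $\sigma b$ is $gb_2$. This gives the isomorphism. The coordinates of $\omega$ are $ki$ on $T_1$ and $kj\pm1$ on $T_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:int}]
The torus coordinates of $b$ and their inverses, as functions of $\sigma b$, lie in $\OO[\bG][D^{-1}]$. Let $z$ vary in a relatively compact open set. Then there is $k_0$ such that $|D|^{k_0}\KK_z$ is bounded on each compact subset of $\bG$, uniformly in $z$. Twisting $\chi_z$ by $|\omega|^k$ multiplies $\KK_z$ by $|D|^k$, so for $k>k_0$ the twisted kernel is continuous. It equals $1$ on the open set $\bS^0\bB^0=\{g\in\bK:|D(g)|=1\}$, and on the rest of $\bK$ it tends to $0$ uniformly as $k\to\infty$. Twisting our open set with a large $k$ therefore gives $\mathcal Z_c$.

The group $\bG$ is unimodular. So there is a right invariant integral $\oint$ on the continuous functions that transform on the left under $\bB Z$ by $\delta_\bB$ and have compact support modulo $\bB Z$. We normalize it to be $\int_\bK$ on functions supported in $\bB Z\bK$. The form $\ell_z(\Phi)=\oint\Phi(x)\KK_z(x^{-1})\,dx$ has the stated properties.
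\end{proof}

We record two consequences. For $\mu\in\Lambda$ and $x\in F^\times$ put $[x]_\mu=(q^{\varrho\cdot\mu}z^{-\mu})^{\val x}$, the value of $\chi_z\delta_\bB^{-1/2}$ at $\mu(x)$. By \eqref{eq:torus}, in both cases $\KK_z=\mathrm k_z\circ p$, where
\begin{equation}\label{eq:k}
\mathrm k_z(u\,n'\,a(x)\,w_0\,b)=\psi_U(u)\,(\chi_z\delta_\bB^{-1/2})(b)\prod_{j=1}^r[x_j]_{\theta_j}
\end{equation}
for $u\in U$, $n'\in N_2$, $x\in(F^\times)^r$ and $b\in B_1$. Note that $\varrho\cdot\theta_j=\frac12$.

\begin{lem}\label{lem:av}
Let $Q$ be a closed subgroup of $\bK$ containing $\bB^0$. A continuous left $\bS^0$-invariant function on $\bK$ has the same mean over $\bG^1Q$ as over $Q$.
\end{lem}

\begin{proof}
The function $D$ takes unit values on $\bG^1$. So $\bG^1\subset\bS^0\bB^0$ by Lemma \ref{lem:open}, and the mean over each coset $kQ$, $k\in\bG^1$, equals the mean over $Q$.
\end{proof}

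\section{Double coset decomposition}\label{s:cos}

\begin{thm}\label{thm:cos}
Every $W\in\mathcal W$ vanishes outside $\bigcup_{\lambda\in\Lambda^+}UK_2g_\lambda K_1$.
\end{thm}

\begin{lem}\label{lem:lat}
Let $k\le m$, and let $\phi$ be a function on $\Sp(V_k)\ltimes h(V_k)Z$ that transforms under $Z$ by $\psi^{\pm1}$. Suppose that $\phi$ is invariant under $\Sp(V_k)^0$ on both sides and under $h(V_k^0)$ on one side. If $\nu\in\mathbb Z^k$ and $\phi(h(v)\varpi^\nu)\ne0$, then $v\in V_k^0+\varpi^\nu V_k^0$.
\end{lem}

\begin{proof}
Both lattices are self-dual, so their sum is dual to their intersection. If $v$ is not in the sum, some $u$ in the intersection has $\langle u,v\rangle=\varpi^{-1}$. The transvection $\tau$ of \eqref{eq:trans} preserves both lattices. Hence $\phi(h(v)\varpi^\nu)=\psi(\pm c/\varpi)\phi(h(v)\varpi^\nu)$ for all $c\in\OO$, and the value is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cos}]
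Suppose $W(g)\neq0$. We may change $g$ within $UK_2gK_1$. Below, $\nu\in\mathbb Z^r$ satisfies $0\le\nu_1\le\dots\le\nu_r$. For $1\le j<r$ the elements
\begin{equation}\label{eq:moves}
\bar n_j(1),\qquad n_j(\varpi^{\nu_{j+1}-\nu_j})
\end{equation}
preserve both $V_r^0$ and $\varpi^\nu V_r^0$.

\textbf{Case I.} By the Iwasawa decomposition of $G$ and the Cartan decomposition of $M$, we may take $g=h(v)\varpi^{(\nu,f_{m+1},\dots,f_n)}$ with $v\in V_m$. Right translation by $Z(c)$ and by $n_i(c)$, with $i>m$ and $c\in\OO$, shows that $0\le f_{m+1}\le\dots\le f_n$. By Lemma \ref{lem:lat}, $v\in V_m^0+\varpi^\nu V_m^0$. After left multiplication by $h(V_m^0)Z$ and conjugation by $T_M^0$ we have
\[
v=\sum_{j\le m}\varpi^{-d_j}e_{-j},\qquad 0\le d_j\le\nu_j .
\]
Choose such a representative with $\sum d_j$ maximal, and put $f_j=\nu_j-d_j$ for $j\le m$. Then $g=\varpi^da\varpi^f$.

If $d_j>d_{j+1}$, the first element of \eqref{eq:moves}, applied to $v$, raises $d_{j+1}$ to $d_j$. If $f_j>f_{j+1}$ with $j<m$, the second raises $d_j$ to $\nu_j-f_{j+1}$. If $f_m>f_{m+1}$, right multiplication by $h(e_{-m})$ raises $d_m$ to $\nu_m-f_{m+1}$. Each move changes only one coordinate of $v$, so each contradicts maximality. Thus $(f;d)\in\Lambda^+$.

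\textbf{Case II.} By the Iwasawa decomposition of $M$ and the Cartan decomposition of $G$, we may take $g=th(v)$ with $t=\varpi^{(\nu,d_{n+1},\dots,d_m)}$ and $v\in V_m$. Suppose that the $e_{-j}$-coordinate of $v$ is not integral for some $j>n$, and apply \eqref{eq:trans} with $u\in\OO e_j$. Since $\tau\in K_1$ and $t\tau t^{-1}\in\ker\psi_U$, we get $W(g)=0$. So for $j>n$ the $e_{-j}$-components of $v$ can be moved into $K_1$, and the $e_j$-components into $U$.

We may now write $g=h(v)t$ with $v\in V_n$. If $n<m$, right translation by $h(ce_{n+1})$ and by $n_j(c)$, with $j>n$, gives $0\le d_{n+1}\le\dots\le d_m$. By Lemma \ref{lem:lat}, right multiplication by $h(V_n^0)Z$ and conjugation by $T_G^0$, we reach
\[
v=\sum_{j\le n}\varpi^{f_j}e_j,\qquad0\le f_j\le\nu_j .
\]
Take $\sum f_j$ minimal and put $d_j=\nu_j-f_j$ for $j\le n$, so that $g=\varpi^fa\varpi^d$. Let $j<n$. If $f_j>f_{j+1}$, the first element of \eqref{eq:moves} lowers $f_j$ to $f_{j+1}$. If $d_j>d_{j+1}$, the second lowers $f_{j+1}$ to $\nu_{j+1}-d_j$. So neither happens. Finally, if $1\le n<m$, then
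\begin{equation}\label{eq:nn}
a\,n_n(c)=n_n(c)\,h(-ce_{n+1})\,a .
\end{equation}
Right translation by $n_n(c)$ thus gives $\psi(c\varpi^{d_{n+1}-d_n})=1$ for $c\in\OO$, that is, $d_n\le d_{n+1}$.
\end{proof}

\section{Uniqueness of the Whittaker--Shintani function}\label{s:uni}

Let $\mathcal W_c\subset\mathcal W$ consist of the functions supported on finitely many double cosets. Let $\phi_0\in\mathcal W_c$ be supported on $\bS\bK$, with $\phi_0(1)=1$.

\begin{thm}\label{thm:uni}
The double cosets $\bS\varpi^{-\lambda}\bK$, $\lambda\in\Lambda^+$, are disjoint. The $\TT_\lambda$ form a basis of $\HH$, and the $\TT_\lambda\phi_0$ form a basis of $\mathcal W_c$. For every $z$ the Whittaker--Shintani functions form a line, spanned by a function $W_z$ with $W_z(1)=1$. For each $g\in G_1$ there is $\TT\in\HH$ such that $W_z(g)=\widehat\TT(z)$ for all $z$.
\end{thm}

\begin{lem}\label{lem:tri}
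Let $\lambda,\mu\in\Lambda^+$, $k,k'\in\bK$ and $\sigma\in\bS$ satisfy $k\varpi^{-\lambda}=\sigma\varpi^{-\mu}k'$. Then $\omega\cdot\mu\le\omega\cdot\lambda$. If equality holds, then $\mu=\lambda$ and $\sigma\in\bS^0$.
\end{lem}

\begin{proof}
We may replace $F$ by a finite unramified extension. The map $y\mapsto y_\lambda=\varpi^{-\lambda}y\varpi^\lambda$ is an endomorphism of $\bar\bN$ over $\OO$, and $\bar\bN\times Z\times\bB\to\bG$ is an open immersion over $\OO$. Over the residue field, the condition $k'y\in y'Z\bB$ defines a birational map $y\mapsto y'$ of $\bar\bN$. The condition $D(y'_\mu)\ne0$ is open and holds at $y'=1$. So after an extension we find $y,y'\in\bar\bN^0$ with
\[
k'y=y'Z(c)b,\qquad y'_\mu=\sigma'b',\qquad c\in\OO,\quad b,b'\in\bB^0,\quad\sigma'\in\bS^0 .
\]
Multiplying the given relation on the right by $y\varpi^\lambda$, we obtain
\[
ky_\lambda=\big(\sigma Z(c)\sigma'\big)\big(b'\varpi^{-\mu}b\varpi^\lambda\big)\in\bS\cdot\bB .
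\]
The left side lies in $\bK$, so $\omega\cdot(\lambda-\mu)=\val D(ky_\lambda)\ge0$. If this is $0$, both factors on the right are integral by Lemma \ref{lem:open}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uni}]
Apply the lemma with $k=1$, and again with $\lambda$ and $\mu$ exchanged. It shows that the double cosets are disjoint and that $\Psi$ is trivial on $\bS\cap\varpi^{-\lambda}\bK\varpi^\lambda$. With Theorem \ref{thm:cos}, this says that an element of $\mathcal W$ is the same as an arbitrary family of values $\bW(\varpi^{-\lambda})$. The lemma also gives
\begin{equation}\label{eq:tri}
(\TT_\lambda\bW)(1)=c_{\lambda\lambda}\bW(\varpi^{-\lambda})+\sum_{\omega\cdot\mu<\omega\cdot\lambda}c_{\lambda\mu}\bW(\varpi^{-\mu}),
\end{equation}
with coefficients independent of $\bW$. Here $c_{\lambda\lambda}>0$ is the volume of the set of $k\in\bK$ with $k\varpi^{-\lambda}\in\bS\varpi^{-\lambda}\bK$. Only finitely many $\mu\in\Lambda^+$ have $\omega\cdot\mu$ below a given bound, so the system \eqref{eq:tri} can be inverted by finite sums.

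Since $-1\in\WG$, we have $(\TT_\lambda\phi_0)(\varpi^{-\mu})=\int_\bK\phi_0(\varpi^{-\mu}k'\varpi^\lambda)\,dk'$. By the lemma this matrix is again triangular with positive diagonal, so the $\TT_\lambda\phi_0$ form a basis of $\mathcal W_c$. By the Cartan decomposition and Lemma \ref{lem:lat} with $k=m$, the kernel $\varphi$ of any $\TT\in\HH$ is supported on $\bigcup_\lambda Z\bK\varpi^{-\lambda}\bK$. Hence the $\TT_\lambda$ form a basis of $\HH$.

By \eqref{eq:tri}, the pairing $(\TT,\bW)\mapsto(\TT\bW)(1)$ now identifies $\mathcal W$ with the linear dual of $\HH$. Let $\bW_z$ correspond to the character $\TT\mapsto\widehat\TT(z)$. Then $\TT'\bW_z$ and $\widehat{\TT'}(z)\bW_z$ define the same linear form, so $W_z$ is a Whittaker--Shintani function. Any Whittaker--Shintani function $W$ attached to $z$ defines the same linear form as $W(1)W_z$. The last assertion follows on inverting \eqref{eq:tri}.
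\end{proof}

\section{Vectors fixed by open compact subgroups}\label{s:iw}

To each simple root $\alpha\in R^+$ we attach a subgroup $L_\alpha\subset\bG$. If $\alpha\neq2\delta_1$, it is the root subgroup $\SL_2$ with coroot $\alpha$. If $\alpha=2\delta_1$, it is $\Sp(V_1)\ltimes h(V_1)Z$ in the factor $J$. Let $N^\alpha\subset\bN$ and $\bar N^\alpha\subset\bar\bN$ be the products of the root subgroups not contained in $L_\alpha$, and put $P_\alpha=\bT ZL_\alpha\ltimes N^\alpha$. Multiplication is injective on $P_\alpha\times\bar N^\alpha$.

Write $w_\alpha$ for the reflection, $\bI_\alpha=\bI\cup\bI w_\alpha\bI$, $\bI^-=\bI\cap\bar\bN$ and $\bI^-_\mu=\varpi^\mu\bI^-\varpi^{-\mu}$. Note that $X^0\subset\bI^-$. The Iwahori factorizations in $G\times M$ give
\begin{equation}\label{eq:iwa}
\bI=\bI^-\bB^0Z^0,\qquad \bI_\alpha=\bI^-P_\alpha^0=P_\alpha^0(\bI^-\cap\bar N^\alpha),\qquad P_\alpha^0=L_\alpha^0\bB^0Z^0 ,
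\end{equation}
and $[\bI_\alpha:\bI]=q+1$.

\subsection{The $\bK$-fixed vector}

\begin{pro}\label{pro:sym}
For $\TT\in\HH$ the polynomial $\widehat\TT(z)$ is $\WG$-invariant. Consequently $W_{wz}=W_z$ for all $w\in\WG$.
\end{pro}

For $p$-adic fields this belongs to the theory of the Satake transform; see \cite{Mur} for the Jacobi group. We give a proof for all $F$, based on the following integral.

\begin{lem}\label{lem:gk}
Let $\mu\in\Lambda$ satisfy $\mu-w_\alpha\mu=k\alpha$ with $k\ge1$. For the Haar measure of $\bar\bN\cap L_\alpha$,
\[
\int_{\bI^-_\mu\cap L_\alpha}v_z(y)\,dy=1+(1-q^{-1})\sum_{l=1}^{k-1}z^{-l\alpha}.
\]
\end{lem}

\begin{proof}
For $\val c=-l<0$ we use
\[
\begin{pmatrix}1&0\\c&1\end{pmatrix}\in\begin{pmatrix}1&c^{-1}\\0&1\end{pmatrix}\begin{pmatrix}c^{-1}&0\\0&c\end{pmatrix}\SL_2(\OO).
\]
If $\alpha\ne2\delta_1$, the domain is $\val c\ge1-k$. The integrand is $1$ on $\OO$ and $(q^{-1}z^{-\alpha})^l$ on $\val c=-l$, which gives the formula.

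If $\alpha=2\delta_1$, we integrate $v_z(h(xe_{-1})\bar n_0(c))$ over $\val x\ge-k$ and $\val c\ge1-2k$. The range $c\in\OO$ contributes $1$. For $\val c=-l<0$, \eqref{eq:heis} gives
\[
h(xe_{-1})\bar n_0(c)\in Z(x^2/c)\,N_J\,\delta_1(c^{-1})\,h(c^{-1}xe_{-1})\,\SL_2(\OO).
\]
So the integrand is $\psi(x^2/c)(q^{-3/2}z^{-\delta_1})^l$ if $\val x\ge-l$, and $0$ otherwise. By \eqref{eq:gauss}, the mean of $\psi(x^2/c)$ over $\val c=-l$ vanishes unless $2\val x\ge-l-1$. As $1\le l\le2k-1$, this inequality implies both $\val x\ge-l$ and $\val x\ge-k$. The integral of that mean over $x$ is $q^{l/2}$ for even $l$, and $q^{(l-1)/2}-q^{(l-1)/2}=0$ for odd $l$. The set $\val c=-l$ has volume $(1-q^{-1})q^l$. So an even $l$ contributes $(1-q^{-1})z^{-l\delta_1}$, and an odd $l$ contributes nothing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:sym}]
The vector $v_z$ is supported in $P_\alpha\bK$. Hence
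\[
\widehat\TT(z)=\sum_{x\in P_\alpha/ZP^0_\alpha}\varphi(x)v_z(x),
\]
and in this sum we may replace $v_z(x)$ by $v_z^\alpha(x)=\Av_{y\in L_\alpha^0}v_z(yx)$. It suffices to show that $v_z^\alpha=v^\alpha_{w_\alpha z}$ on $P_\alpha$. By the Cartan decomposition, and Lemma \ref{lem:lat} for $V_1$ when $\alpha=2\delta_1$, we need only consider $x=\varpi^{-\mu}$ with $\mu-w_\alpha\mu=k\alpha$ and $k\ge0$. For $k=0$ the value is $q^{\varrho\cdot\mu}z^\mu$, which is invariant.

Let $k\ge1$, and split $L^0_\alpha$ into $\bI\cap L_\alpha$ and its complement. They have measures $\frac1{q+1}$ and $\frac q{q+1}$. On the first part, the mean of $v_z(y\varpi^{-\mu})$ is $q^{\varrho\cdot\mu}z^\mu$ times the mean of $v_z$ over $\bI_\mu^-\cap L_\alpha$. This group has volume $q^{k\varrho\cdot\alpha-1}$. On the second part the mean is $v_z(w_\alpha\varpi^{-\mu})$, because $w_\alpha$ conjugates $\bI^-\cap L_\alpha$ into $\bN$. Lemma \ref{lem:gk} gives
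\[
v_z^\alpha(\varpi^{-\mu})=\frac{q^{1+\varrho\cdot w_\alpha\mu}}{q+1}\Big(z^\mu+(1-q^{-1})\sum_{l=1}^{k-1}z^{\mu-l\alpha}+z^{\mu-k\alpha}\Big),
\]
which is invariant under $w_\alpha$.
\end{proof}

\subsection{The $\bI$-fixed vectors}
For $\mu\in\Lambda^+$ define an operator on $\pi_z^\bI$ by
\[
A_\mu=q^{\varrho\cdot\mu}\Av_{k\in\bI}\pi_z(k\varpi^{-\mu})=q^{\varrho\cdot\mu}\Av_{y\in\bI^-}\pi_z(y\varpi^{-\mu}).
\]
Since $\varpi^{-\mu}\bI^-\varpi^\mu\subset\bI^-$, we have $A_\mu A_{\mu'}=A_{\mu+\mu'}$. Fix $\mu_0\in\Lambda^+$ with trivial stabilizer, and for each simple $\alpha$ fix $\mu_\alpha\in\Lambda^+$ with stabilizer $\{1,w_\alpha\}$. Call $z$ \emph{generic} if $\mu\mapsto z^\mu$ is injective on the orbit of each of these elements. Put
\[
c_\alpha(z)=\frac{1-q^{-1}z^{-\alpha}}{1-z^{-\alpha}},\qquad\Phi_\alpha=\Phi_1+\Phi_{w_\alpha}.
\]

\begin{pro}\label{pro:eig}
Let $z$ be generic. Then $v_z=\sum_wv_{z,w}$, where $A_\mu v_{z,w}=(wz)^\mu v_{z,w}$ for all $\mu\in\Lambda^+$. For each simple $\alpha$ there is a scalar $\gamma_\alpha$ with
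\[
v_{z,1}+v_{z,w_\alpha}=\gamma_\alpha\Phi_\alpha,\qquad v_{z,1}=q\,c_\alpha(z)\,\gamma_\alpha\Phi_1 .
\]
\end{pro}

\begin{proof}
For $\Phi\in\pi_z^\bI$, a change of variables gives
\begin{equation}\label{eq:A}
(A_\mu\Phi)(w)=\frac{z^{w\mu}\,q^{\varrho\cdot(w\mu-\mu)}}{\vol(\bI^-)}\int_{\bI_\mu^-}\Phi(wy)\,dy .
\end{equation}
Suppose $\Phi_{w'}(wy)\ne0$ with $y\in\bar\bN$. Project $wy$ to the flag variety of $G\times M$ and reduce modulo $\varpi$. The resulting point lies in the Schubert cell of $w'$ and in the closure of the opposite cell of $w$. So $w\le w'$ in the Bruhat order, and $A_\mu$ is triangular.

For the diagonal entry, write $y=y'y''$ with $y'\in\bar\bN\cap w^{-1}\bN w$ and $y''\in\bar\bN\cap w^{-1}\bar\bN w$. We have $\bB Zw\bI=\bB Zw(\bI\cap w^{-1}\bar\bN w)$. So $\Phi_w(wy)$ is $1$ if $y''\in\bI$, and $0$ otherwise. The integral in \eqref{eq:A} is then $\vol(\bI^-)q^{\varrho\cdot(\mu-w\mu)}$. Thus
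\[
A_\mu\Phi_w\in z^{w\mu}\Phi_w+\sum_{w'<w}\CC\Phi_{w'} .
\]
The eigenvalues of $A_{\mu_0}$ are distinct, which gives the decomposition of $v_z$. The eigenline for $w=1$ is $\CC\Phi_1$, and the eigenlines for $1$ and $w_\alpha$ span $\CC\Phi_1+\CC\Phi_{w_\alpha}$.

If $\Phi$ is $\bI_\alpha$-fixed, then $\pi_z(\varpi^{-\mu_\alpha})\Phi$ is $P^0_\alpha$-fixed, so $A_{\mu_\alpha}\Phi$ is $\bI_\alpha$-fixed by \eqref{eq:iwa}. The vector $v_{z,1}+v_{z,w_\alpha}$ is obtained from $v_z$ by a polynomial in $A_{\mu_\alpha}$. Hence it is $\bI_\alpha$-fixed, and so it is a multiple of $\Phi_\alpha$.

The support of $\Phi_\alpha$ lies in $P_\alpha(\bI^-\cap\bar N^\alpha)$, and $\Phi_\alpha=v_z$ on $L_\alpha$. For strictly dominant $\mu$, \eqref{eq:A} and Lemma \ref{lem:gk} therefore give
\[
(A_\mu\Phi_\alpha)(1)=qz^\mu\int_{\bI_\mu^-\cap L_\alpha}v_z(y)\,dy=q\,c_\alpha(z)\,z^\mu-\frac{q-1}{1-z^{-\alpha}}\,z^{w_\alpha\mu}.
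\]
So the component of $\Phi_\alpha$ on the eigenline $\CC\Phi_1$ is $qc_\alpha(z)\Phi_1$.
\end{proof}

\section{Rationality}\label{s:rat}

For $0\le s\le m$ let $X_s=h(\sum_{j=1}^sFe_{-j})\subset\bG$ and $\lambda_s=\sum_{j>s}\delta_j$. For $\lambda\in\lambda_s+\Lambda^+$ put
\[
\mathcal F_s(z,\lambda)=q^{\varrho\cdot\lambda}\int_{X_s^0}\bW_z(x\varpi^{-\lambda})\,dx .
\]
This is a $\WG$-invariant Laurent polynomial in $z$, by Theorem \ref{thm:uni} and Proposition \ref{pro:sym}. In Case I, $\mathcal F_m$ is Shen's average, up to the power of $q$. The smaller values of $s$ will give the individual values of $W_z$. Put
\[
\beta_s(z)=\prod_{j\le\min(s,n)}\frac{1-q^{-1}}{1-q^{-1/2}z^{-\theta_j}},\qquad
\Gamma_\alpha(z)=(1+q^{-1})\int_{L_\alpha^0}\KK_z(y)\,dy\quad(z\in\mathcal Z_c).
\]

\begin{thm}\label{thm:rat}
There is a rational function $C$ such that, for all $s$ and all $\lambda\in\lambda_s+\Lambda^+$,
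\begin{equation}\label{eq:exp}
\mathcal F_s(z,\lambda)=\sum_{w\in\WG}C(wz)\,\beta_s(wz)\,(wz)^\lambda .
\end{equation}
For each simple $\alpha$, the function $C\Gamma_\alpha/c_\alpha$ agrees on a dense open subset of $\mathcal Z_c$ with a $w_\alpha$-invariant rational function.
\end{thm}

The set $Q_s=X_s^0\bB^0Z^0$ is a group, because the Borel subgroup of $M$ preserves the span of $e_m,\dots,e_1,e_{-1},\dots,e_{-s}$. The open compact group $\bK_s=\bG^1Q_s$ satisfies
\begin{equation}\label{eq:contract}
\varpi^{-\lambda_s}\bI^-\varpi^{\lambda_s}\subset\bK_s .
\end{equation}
For $z\in\mathcal Z_c$ define a linear form on $\pi_z^\bI$ by
\[
\ell_{z,s}(\Phi)=z^{-\lambda_s}q^{\varrho\cdot\lambda_s}\Av_{k\in\bK_s}\ell_z(\pi_z(k\varpi^{-\lambda_s})\Phi).
\]
Let $s(\alpha)=1$ if $\alpha=2\delta_1$, and $s(\alpha)=0$ for the other simple roots. For $s=s(\alpha)$, the element $\varpi^{\lambda_s}$ centralizes $L_\alpha$, and $Q_s\subset P_\alpha^0$.

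\begin{lem}\label{lem:ells}
For $z\in\mathcal Z_c$ and $\mu\in\Lambda^+$ we have
\begin{gather*}
\ell_{z,s}(A_\mu v_z)=z^{-\lambda_s}I(z)\,\mathcal F_s(z,\lambda_s+\mu),\\
\ell_{z,s}(\Phi_1)=\vol(\bI)\,\beta_s(z),\qquad\ell_{z,s(\alpha)}(\Phi_\alpha)=q\vol(\bI)\,\Gamma_\alpha(z).
\end{gather*}
\end{lem}

\begin{proof}
By Theorem \ref{thm:uni}, $\ell_z(\pi_z(g)v_z)=I(z)\bW_z(g)$. Let $\lambda=\lambda_s+\mu$. By \eqref{eq:contract}, the mean over $\bI^-$ in $A_\mu$ is absorbed by the mean over $\bK_s$. So
\[
\ell_{z,s}(A_\mu v_z)=z^{-\lambda_s}I(z)\,q^{\varrho\cdot\lambda}\Av_{k\in\bK_s}\bW_z(k\varpi^{-\lambda}).
\]
Lemma \ref{lem:av} replaces $\bK_s$ by $Q_s$. Since $\varpi^\lambda\bB^0Z^0\varpi^{-\lambda}\subset\bK$, we may then replace $Q_s$ by $X_s^0$. This is the first formula.

On $\bK$, the vectors $\Phi_1$ and $\Phi_\alpha$ are the characteristic functions of $\bI$ and $\bI_\alpha$. By \eqref{eq:ell} and \eqref{eq:iwa},
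\begin{align*}
\ell_z(\pi_z(g)\Phi_1)&=\vol(\bI)\Av_{y\in\bI^-}\KK_z(gy),\\
\ell_z(\pi_z(g)\Phi_\alpha)&=(q+1)\vol(\bI)\Av_{y\in\bI^-}\Av_{y'\in L^0_\alpha}\KK_z(gyy').
\end{align*}
Take $g=k\varpi^{-\lambda_s}$ and average over $k\in\bK_s$. Again $y$ is absorbed. Moving $\varpi^{-\lambda_s}$ to the right produces the factor $z^{\lambda_s}q^{-\varrho\cdot\lambda_s}$. We are left with the mean of $\KK_z$ over $\bK_s$ in the first line, and over $\bG^1P_\alpha^0$ in the second, where $s=s(\alpha)$. By Lemma \ref{lem:av} these are its means over $X_s^0$ and over $L_\alpha^0$.

Finally, translation by $X_s^0$ changes $\eta$ into $u\,a(x)w_0$ with $u\in U^0$. Here $x_j$ runs over $\OO$ for $j\le\min(s,n)$, and the other $x_j$ equal $1$. By \eqref{eq:k}, the mean over $X_s^0$ is $\prod_j\int_\OO[x]_{\theta_j}\,dx=\beta_s(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rat}]
Let $z\in\mathcal Z_c$ be generic. By Proposition \ref{pro:eig} and Lemma \ref{lem:ells},
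\[
\mathcal F_s(z,\lambda)=\sum_wC_{s,w}(z)(wz)^\lambda,\qquad C_{s,w}(z)=\frac{z^{\lambda_s}\,\ell_{z,s}(v_{z,w})}{(wz)^{\lambda_s}I(z)} .
\]
The equations for $\lambda=\lambda_s+j\mu_0$, $0\le j<|\WG|$, form an invertible Vandermonde system with Laurent polynomial entries. So the $C_{s,w}$ are rational, and the expansion is an identity of rational functions. The left side is $\WG$-invariant and the solution of the system is unique. Hence $C_{s,w}(z)=C_{s,1}(wz)$.

Put $C=C_{0,1}$. Since $v_{z,1}\in\CC\Phi_1$, Lemma \ref{lem:ells} gives $C_{s,1}=C\beta_s$, which proves \eqref{eq:exp}. For $s=s(\alpha)$, the same lemma and Proposition \ref{pro:eig} give
\[
C(z)=\frac{q\gamma_\alpha\vol(\bI)}{I(z)}\,c_\alpha(z),\qquad
C_{s,1}(z)+C_{s,1}(w_\alpha z)=\frac{q\gamma_\alpha\vol(\bI)}{I(z)}\,\Gamma_\alpha(z).
\]
So $C\Gamma_\alpha/c_\alpha$ equals $C_{s,1}(z)+C_{s,1}(w_\alpha z)$.
\end{proof}

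\section{The factors $\Gamma_\alpha$}\label{s:gam}

For a simple root $\alpha$ let $\Theta_\alpha=\{\theta\in\Theta^+\mid w_\alpha\theta\notin\Theta^+\}$.

\begin{thm}\label{thm:gam}
There is a non-zero $w_\alpha$-invariant Laurent polynomial $E_\alpha$ such that, for generic $z\in\mathcal Z_c$,
\[
\Gamma_\alpha(z)=E_\alpha(z)\,\frac{1-q^{-1}z^{-\alpha}}{\prod_{\theta\in\Theta_\alpha}(1-q^{-1/2}z^{-\theta})} .
\]
Consequently $C\Delta/\rb$ is $\WG$-invariant.
\end{thm}

The sets $\Theta^+\setminus\Theta_\alpha$ and $R^+\setminus\{\alpha\}$ are stable under $w_\alpha$. So the formula shows that $\rb\Gamma_\alpha/(\Delta c_\alpha)$ is $w_\alpha$-invariant, and the last assertion follows from Theorem \ref{thm:rat}. It remains to prove the formula. Apart from $\alpha=2\delta_1$, the non-empty sets $\Theta_\alpha$ are
\begin{equation}\label{eq:Theta}
\begin{aligned}
\Theta_{\epsilon_{i+1}-\epsilon_i}&=\{\theta_i,\ \epsilon_{i+1}-\delta_i\}&&(i\le m),\\
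\Theta_{\delta_{i+1}-\delta_i}&=\{\theta_{i+1},\ \epsilon_{i+1}-\delta_i\}&&(i<n).
\end{aligned}
\end{equation}

Each row and each column of a matrix in $\SL_2(\OO)$ is uniformly distributed on $\mathcal P=\OO^2\setminus\varpi\OO^2$. For a function of one row or column, $(1+q^{-1})\int_{\SL_2(\OO)}$ is thus $(1-q^{-1})^{-1}\int_{\mathcal P}$. All integrals below converge absolutely, since $\KK_z$ is continuous. If $\val c=k\ge0$, then summing over $\val x$ and using \eqref{eq:gauss} gives
\begin{equation}\label{eq:P}
\begin{aligned}
\frac1{1-q^{-1}}\int_{\mathcal P}\psi(cy/x)\,(q\xi)^{\val x}\,dx\,dy&=1+(1-q^{-1})\sum_{l=1}^k\xi^l-q^{-1}\xi^{k+1}\\
&=(1-q^{-1}\xi)\sum_{l=0}^k\xi^l .
\end{aligned}
\end{equation}

\subsection{The calculation for $\alpha\ne2\delta_1$}
The lower unipotent subgroup of $L_\alpha$ consists of elements $\bar n_i(c)$ of one factor of $\bG$. The image of such an element under $p$ is $a\,n_i(\pm c)w_0$ if the factor is $G_1$, and $\bar n_i(-c)aw_0$ if it is $G_2$. Let $a_j(c)$ denote $a(x)$ with $x_j=1+c$ and all other coordinates $1$. From \eqref{eq:heis} we get, in Case I,
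\begin{align*}
a\,n_i(c)&=n_i(c)\,a_i(c),&\bar n_i(c)\,a&=a_{i+1}(-c)\,\bar n_i(c)&&(1\le i<m),\\
a\,n_m(c)&=a_m(-c),&a\,n_0(c)&=Z(c)\,n_0(c)h(-ce_1)\,a&&(m\ge1).
\end{align*}
In Case II we have \eqref{eq:nn} and
\begin{gather*}
a\,n_i(c)=n_i(c)\,a_{i+1}(-c),\qquad\bar n_i(c)\,a=a_i(c)\,\bar n_i(c)\qquad(1\le i<n),\\
\bar n_0(c)\,a=Z(-c)\,a\,h(ce_{-1})\bar n_0(c)\qquad(n\ge1).
\end{gather*}
The remaining roots belong to $G_1$ and have $i>r$, or $i=m=0$. For them $an_i(c)a^{-1}$ lies in $U$, and $\psi_U$ takes the value $\psi(\pm c)$ on it. Comparing these identities with \eqref{eq:k} and \eqref{eq:Theta}, we find two possibilities. In both, $(x,y)$ is the first column of $g\in L_\alpha$, so that $\KK_z(g)=\KK_z(\bar n_i(y/x))[x]_\alpha$.

\textbf{Case a.} $\Theta_\alpha$ is empty and $\KK_z(\bar n_i(c))=\psi(\pm c)$. Then \eqref{eq:P} with $k=0$ gives $\Gamma_\alpha=1-q^{-1}z^{-\alpha}$.

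\textbf{Case b.} $\Theta_\alpha=\{\theta,\theta'\}$, in the order of \eqref{eq:Theta}, and $\KK_z(\bar n_i(c))=[1\pm c]_\theta$. Here $\theta+\theta'=\alpha$ and $\varrho\cdot\theta=\varrho\cdot\theta'=\frac12$. So $\KK_z(g)=[x\pm y]_\theta[x]_{\theta'}$. The substitution $y\mapsto x\pm y$ preserves $\mathcal P$, and we obtain
\begin{align*}
\Gamma_\alpha&=(1-q^{-1})\Big(\frac1{1-q^{-1/2}z^{-\theta}}+\frac1{1-q^{-1/2}z^{-\theta'}}-1\Big)\\
&=\frac{(1-q^{-1})(1-q^{-1}z^{-\alpha})}{(1-q^{-1/2}z^{-\theta})(1-q^{-1/2}z^{-\theta'})}.
\end{align*}

\subsection{The calculation for $\alpha=2\delta_1$}
Here $\Theta_\alpha=\{\delta_1,\delta_1\pm\epsilon_1\}$ if $n\ge1$, and $\Theta_\alpha=\{\delta_1\}$ if $n=0$. Put $\upsilon=q^{-1/2}z^{-\delta_1}$, so that $1+\upsilon=(1-q^{-1}z^{-\alpha})/(1-\upsilon)$.

Let $a'=a(0,1,\dots,1)$, with $a'=1$ if $n=0$. This element commutes with $L_\alpha$, and the remaining factor of $a$ is absorbed by a translation in $L^0_\alpha$. Hence
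\[
\Gamma_\alpha=(1+q^{-1})\int_{\OO^2}\int_{\SL_2(\OO)}\mathrm k_z\big(a'\,h(ye_1+xe_{-1})\,g\,w_0\big)\,dg\,dx\,dy .
\]
Write $g=(g_{ij})$ in the basis $e_1,e_{-1}$, and put $c=g_{12}/g_{22}$. Then \eqref{eq:heis} gives
\[
h(ye_1+xe_{-1})\,g\,w_0\in Z(cx^2-xy)\,n_0(c)\,h((y-cx)e_1)\,h(xe_{-1})\,w_0\,t\,N_1,
\]
where $t\in T_1$ acts by $g_{22}^{\pm1}$ on $e_{\pm1}$ and fixes the other basis vectors.

\textbf{Case a.} Suppose $n>m$. By \eqref{eq:k} the integrand is $\psi(-cx^2)[x]_{\theta_1}[g_{22}]_{\epsilon_1}$. Integrate over $g$ by \eqref{eq:P} with $\xi=z^{-\epsilon_1}$, and then sum over $k=\val x$. We get
\begin{equation}\label{eq:jac}
\Gamma_\alpha=(1-q^{-1})(1-q^{-1}\xi)\sum_{k\ge0}\upsilon^k\sum_{l=-k}^k\xi^l
=\frac{(1-q^{-1})(1-q^{-1}\xi)(1+\upsilon)}{(1-\upsilon\xi)(1-\upsilon\xi^{-1})}.
\end{equation}
This is the claim, with $E_\alpha=(1-q^{-1})(1-q^{-1}z^{-\epsilon_1})$.

\textbf{Case b.} Suppose $1\le n\le m$. Now $h(xe_{-1})w_0\in w_0N_1$, and the integrand is
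\[
\psi(cx^2)[y-cx]_{\theta_1}[g_{22}]_{\delta_1}=\psi(cx^2)[y']_{\theta_1}[g_{22}]_{\epsilon_1},\qquad y'=g_{22}y-g_{12}x .
\]
Put $x'=g_{11}x-g_{21}y$. The substitution $(y,x)\mapsto(y',x')$ preserves $\OO^2$ and its measure, and $x=g_{21}y'+g_{22}x'$. As $g_{12}g_{21}\equiv-1$ modulo $g_{22}$, we have $cx^2\equiv-g_{21}y'^2/g_{22}$ modulo $\OO$. So the integral is that of Case a, with the second row of $g$ in place of its second column. Thus \eqref{eq:jac} holds again.

\textbf{Case c.} Suppose $n=0$. Then $n_0(c)h((y-cx)e_1)\in U$, and the integrand is $\psi(c(x^2-x))[g_{22}]_{\delta_1}$. For $l\ge1$, the set of $x\in\OO$ with $\val(x^2-x)\ge l$ has volume $2q^{-l}$. By \eqref{eq:P} with $\xi=q\upsilon$,
\[
\Gamma_\alpha=(1-\upsilon)\Big(1+2\sum_{l\ge1}\upsilon^l\Big)=1+\upsilon .
\]
This proves Theorem \ref{thm:gam}.

\section{Normalization}\label{s:nor}

\begin{thm}\label{thm:nor}
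For all $n,m$ we have $\displaystyle\sum_{w\in\WG}\frac{\rb_0(wz)}{\Delta(wz)}=\prod_{i=1}^r(1-q^{-2i})$.
\end{thm}

For $n>m$ this identity is proved in \cite[\S10]{Shen}, following \cite{KMS}. The same method works for all ranks, as we now check.

\begin{proof}
Let $\Theta^\circ=\Theta^+\setminus\{\theta_1,\dots,\theta_r\}$ and $\rb^\circ=\prod_{\theta\in\Theta^\circ}(1-q^{-1/2}z^{-\theta})$, so that $\rb_0=(1-q^{-1})^r\rb^\circ$. Let $\rho=(\frac12,\dots,n-\frac12;1,\dots,m)$, and let $\mathcal A$ be the alternating sum over $\WG$. By Weyl's denominator formula,
\[
S_{n,m}:=\sum_w\frac{\rb^\circ(wz)}{\Delta(wz)}=\sum_{E\subset\Theta^\circ}(-q^{-1/2})^{|E|}\,\frac{\mathcal A(z^{\rho-\sum_{\theta\in E}\theta})}{\mathcal A(z^\rho)} .
\]
Only regular exponents $(\nu;\nu')=\rho-\sum_{\theta\in E}\theta$ contribute. Counting the weights that involve a given coordinate, we find
\begin{align*}
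|\nu_i|&\le m-\tfrac12\quad(i\le m),& i-\tfrac12-2m&\le\nu_i\le i-\tfrac12\quad(i>m),\\
|\nu'_j|&\le n\quad(j\le n),& j-1-2n&\le\nu'_j\le j\quad(j>n).
\end{align*}

Suppose $n>m$. Then $|\nu_i|\le n-\frac32$ for $i<n$, and $\nu_n>\frac12-n$. Regularity forces $\nu_n=n-\frac12$, so no weight in $E$ involves $\epsilon_n$. It also forces $(\nu_1,\dots,\nu_{n-1})$ to be a signed permutation of $(\frac12,\dots,n-\frac32)$. Hence $S_{n,m}=S_{n-1,m}$, term by term. If $m>n$, the same argument gives $\nu'_m=m$ and $S_{n,m}=S_{n,m-1}$. So we may assume $n=m=r$. Then every regular exponent is conjugate to $\rho$, and $S_{r,r}$ is a constant.

We evaluate it at $z=q^u$, where $u=(1,\dots,r;\frac12,\dots,r-\frac12)$. If $\rb^\circ(wz)\ne0$, then $\theta\cdot wu\ne-\frac12$ for all $\theta\in\Theta^\circ$. The coordinates of $wu$ have absolute values $\frac12,1,\frac32,\dots,r$, which belong alternately to the $\delta_j$ and to the $\epsilon_i$. The weights $\delta_j$ force the first of these coordinates to be positive. The weights $\epsilon_i+\delta_j$ then force each following one to be positive. The weights $\epsilon_i-\delta_j$ and $\delta_i-\epsilon_j$ with $i>j$ force the indices of the successive coordinates to be non-decreasing. So $w=1$. With $\{k\}=1-q^{-k}$, we have
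\begin{align*}
\rb^\circ(z)&=\prod_i\{i\}\prod_{i,j}\{i+j\}\prod_{j<i}\{i-j\}\{i-j+1\},\\
\Delta(z)&=\prod_i\{i\}\{2i-1\}\prod_{j<i}\{i-j\}^2\{i+j\}\{i+j-1\}.
\end{align*}
The quotient telescopes:
\[
S_{r,r}=\prod_{j\le i}\frac{\{i+j\}}{\{i+j-1\}}\prod_{j<i}\frac{\{i-j+1\}}{\{i-j\}}=\prod_{i=1}^r\frac{\{2i\}}{\{1\}} .\qedhere
\]
\end{proof}

\section{The formula on every double coset}\label{s:for}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:cos} and \ref{thm:uni}, only \eqref{eq:main} remains. Given $\lambda=(f;d)\in\Lambda^+$, let $s$ be the number of indices $j$ with $d_j=0$. Then $\lambda\in\lambda_s+\Lambda^+$, and $X_s^0\subset\bK$ commutes with $\varpi^{-\lambda}$. So the integrand defining $\mathcal F_s$ is constant, and $\mathcal F_s(z,\lambda)=q^{\varrho\cdot\lambda}W_z(g_\lambda)$.

By Theorem \ref{thm:gam}, $C=\kappa\,\rb/\Delta$ with $\kappa$ a $\WG$-invariant rational function. Since $\rb\beta_s=\rb_\lambda$, formula \eqref{eq:exp} becomes
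\[
W_z(g_\lambda)=\kappa(z)\,q^{-\varrho\cdot\lambda}\sum_w\frac{\rb_\lambda(wz)}{\Delta(wz)}(wz)^\lambda .
\]
At $\lambda=0$ the left side is $1$. So $\kappa=\prod_{i\le r}\zeta(2i)$ by Theorem \ref{thm:nor}.
\end{proof}

\begin{rem}
In Case I, \eqref{eq:exp} with $s=m$ is \cite[Theorem 1.1]{Shen}, now over any $F$. For $m=0$, \eqref{eq:main} is the Casselman--Shalika formula. For $n=0$ it is the Jacobi group form of the metaplectic formula of \cite{BFH}.

The dependence of $\rb_\lambda$ on $\lambda$ cannot be absorbed in a constant. For example, let $n=m=1$ and $z=(x;y)$. Then $\sum_w\rb_0(wz)/\Delta(wz)$ is constant, whereas
\[
\sum_w\frac{\rb(wz)}{\Delta(wz)}=1-q^{-1}(x+1+x^{-1})+q^{-3/2}(y+y^{-1}).
\]
\end{rem}

\begin{rem}
The coefficients in \cite[Theorem 1.2]{Shen} are stated there to be non-negative, but they can be negative. Let $(n,m)=(2,1)$ and $f_1<f_2$, and write $\mathcal L(f;d)=\int_{X^0}W_z(\varpi^dx\varpi^f)\,dx$. Separating $x\in X^1$ from $x\notin X^1$ gives
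\[
W_z(g_{(f_1,f_2;1)})=\frac q{q-1}\,\mathcal L(f_1,f_2;1)-\frac1{q-1}\,\mathcal L(f_1+1,f_2;0).
\]
By Theorem \ref{thm:app}(1), the two averages are linearly independent as functions of $z$, so the coefficients are unique.
\end{rem}

\section{Application}\label{s:app}

We now prove Theorem \ref{thm:app}. The group $\bS$ is unimodular. Give $\bS\backslash\bG$ the invariant measure for which $\bS\backslash\bS\bK$ has volume $1$. For $\phi\in\mathcal W_c$ and unitary $z$, put $\widehat\phi(z)=\int_{\bS\backslash\bG}\phi\,\overline{\bW_z}$. The precise form of part (1) is as follows.

\begin{thm}\label{thm:pl}
The map $\phi\mapsto\widehat\phi$ is a bijection from $\mathcal W_c$ onto the $\WG$-invariant Laurent polynomials, and
\[
\phi=\int\widehat\phi(z)\,\bW_z\,d\mu(z),\qquad\int_{\bS\backslash\bG}|\phi|^2=\int|\widehat\phi|^2\,d\mu .
\]
\end{thm}

Applied to functions supported on single double cosets, this gives the orthogonal basis in Theorem \ref{thm:app}(1).

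We first need Macdonald's formula for $\bG$. Put
\[
c(z)=\prod_{\alpha\in R^+}c_\alpha(z),\qquad H_\lambda(z)=\sum_wc(wz)(wz)^\lambda .
\]
We use two facts about root systems \cite{Mac1,Mac2}. First, the $H_\lambda$, $\lambda\in\Lambda^+$, form a basis of the invariant Laurent polynomials. Second, $H_0$ is the Poincar\'e polynomial of $\WG$ at $q^{-1}$:
\[
H_0=\prod_{i=1}^n\frac{1-q^{-2i}}{1-q^{-1}}\prod_{j=1}^m\frac{1-q^{-2j}}{1-q^{-1}} .
\]
The spherical matrix coefficient is $\Omega_z(g)=\int_\bK v_z(kg)\,dk$. By Lemma \ref{lem:lat} it is supported on $\bigcup_\lambda Z\bK\varpi^{-\lambda}\bK$.

\begin{lem}\label{lem:mac}
We have $\Omega_z(\varpi^{-\lambda})=\widehat\TT_\lambda(z)=q^{-\varrho\cdot\lambda}H_\lambda(z)/H_0$.
\end{lem}

\begin{proof}
The first equality is clear, and $q^{\varrho\cdot\lambda}\widehat\TT_\lambda(z)=\int_\bK(A_\lambda v_z)(k)\,dk$. Repeat the proof of Theorem \ref{thm:rat} with the linear form $\int_\bK$. It takes the values $\vol(\bI)$ on $\Phi_1$ and $(q+1)\vol(\bI)$ on $\Phi_\alpha$. We obtain an expansion $\sum_wC'(wz)(wz)^\lambda$ in which $C'/c_\alpha$ is $w_\alpha$-invariant for every simple $\alpha$. So $C'/c$ is $\WG$-invariant, and $\lambda=0$ shows that it equals $1/H_0$.
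\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pl}]
For unitary $z$ we have $L(\frac12,z)=|\rb(z)|^{-2}$. By \eqref{eq:main} and the invariance of $\mu$,
\[
\int W_z(g_\lambda)\,d\mu(z)=q^{-\varrho\cdot\lambda}\int z^\lambda\,\frac{\rb_\lambda(z)}{\rb(z)}\,\frac{\Delta(z^{-1})}{\rb(z^{-1})}\,dz .
\]
Expand the denominators in geometric series. The linear form $\epsilon_i\mapsto i$, $\delta_j\mapsto j$ vanishes on the $\theta_j$, and it is positive on $\Theta^\circ$, on $R^+$ and on $\Lambda^+\setminus\{0\}$. So the integral is $0$ for $\lambda\neq0$. For $\lambda=0$ it equals
\[
\int\prod_{j\le r}\frac{1-q^{-1}}{|1-q^{-1/2}z^{\theta_j}|^2}\,dz=1 .
\]
Thus $\phi_0=\int\bW_z\,d\mu(z)$. Applying $\TT_\lambda$, we get
\begin{equation}\label{eq:inv}
\TT_\lambda\phi_0=\int\widehat\TT_\lambda(z)\,\bW_z\,d\mu(z).
\end{equation}
Since $-1\in\WG$, the operator $\TT_\lambda$ is self-adjoint, and $\widehat\TT_\lambda(z)$ is real by Lemma \ref{lem:mac}. Hence $\widehat{\TT_\lambda\phi_0}=\widehat\TT_\lambda$. Bijectivity and the inversion formula now follow from Theorem \ref{thm:uni}, Lemma \ref{lem:mac} and \eqref{eq:inv}. Pairing the inversion formula with $\phi$ gives the last identity.
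\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:app}(2)]
We begin with convergence. Expanding the numerator of $c$ writes $H_\lambda$ as a combination of boundedly many Weyl characters, with bounded coefficients and with highest weights of size $O(1+|\lambda|)$. So $H_\lambda(z)$ grows at most polynomially in $\lambda$, uniformly for unitary $z$.

Let $0\le\nu_1\le\dots\le\nu_m$. If $n=m$, the set $K_2\varpi^\nu K_2$ has volume $O(q^{\sum2j\nu_j})$. By Lemma \ref{lem:mac} it contributes $O(q^{-\sum\nu_j/2})$, up to a polynomial factor.

If $n=m+1$, the integrand is supported on the sets $K_2Z(x)\varpi^\nu K_2$. Their union over all $x$ with $\max(0,-\val x)=l$ has volume $O(q^{l+\sum(2j+1)\nu_j})$ in $J$. In $G$ this union lies in $K_1\varpi^fK_1$, where $f$ is the increasing rearrangement of $(\nu,l)$. We have
\[
\sum_i if_i=l+\sum_j\big(j\nu_j+\max(\nu_j,l)\big).
\]
Up to a polynomial factor, the contribution is therefore $O(q^{\sum_j(\nu_j/2-\max(\nu_j,l))})$. In both cases the bounds are summable. So the integral $\mathcal I(z)=\int_{G_2}\Omega_z(g,g)\,dg$ converges absolutely and uniformly, and $\mathcal I$ is continuous and $\WG$-invariant.

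Let $d\mu_\bG=H_0|\WG|^{-1}|c(z)|^{-2}dz$. By Lemma \ref{lem:mac},
\[
\int\Omega_z(\varpi^{-\lambda})\,d\mu_\bG(z)=q^{-\varrho\cdot\lambda}\int \frac{z^\lambda}{c(z^{-1})}\,dz,
\]
which is $1$ for $\lambda=0$ and $0$ otherwise. So $f_0=\int\Omega_z\,d\mu_\bG(z)$ is supported on $Z\bK$ and equals $1$ on $\bK$.

In the present ranks $U=Z$. Hence $\bS$ is the product of $Z$ and the group $\{(\eta^{-1}g\eta,g)\mid g\in G_2\}$, and
\[
\phi_0(x)=\int_{G_2}f_0\big((\eta^{-1}g\eta,g)\,x\big)\,dg .
\]
Apply $\TT_\lambda$, put $x=1$, and recall that $\eta\in K_1$. By \eqref{eq:inv} and Fubini's theorem,
\[
\int\widehat\TT_\lambda\,d\mu=\int\widehat\TT_\lambda\,\mathcal I\,d\mu_\bG\qquad(\lambda\in\Lambda^+).
\]
The $\widehat\TT_\lambda$ span a dense subspace of the invariant continuous functions. So $\mathcal I\,d\mu_\bG=d\mu$, that is,
\[
\mathcal I(z)=\frac{L(\frac12,z)\,|c(z)\Delta(z)|^2}{H_0\prod_{i=1}^m\zeta(2i)} .
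\]
Finally, $|c(z)\Delta(z)|^2=\zeta(1)^{n+m}/L(1,z,\mathrm{Ad})$. Inserting the value of $H_0$ gives the stated formula.
\end{proof}

\end{document}
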